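\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hG}{\widehat\Gamma}

\title{The Nonlinear Power Method on Trained Neural Networks\\ Converges to the Nearest Training Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network which maps its input space into itself can be probed by computing its eigenvectors with a power method. In experiments these eigenvectors often resemble training data, which is usually read as a failure to generalize. We give a convergence theory for autoencoders trained in the kernel regime, including ReLU networks of any depth. The training set consists of $N$ random points on the unit sphere of $\R^d$, where $N$ may grow like any non-integer power of $d$ larger than one.
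We first prove that, uniformly on the sphere, the trained network equals the identity plus a dense associative memory of strength proportional to $d/N$. In particular, it reproduces every unseen input up to a vanishing error. We then show that all $N$ training samples are nevertheless attracting eigenvectors. Whenever one sample correlates with the initialization better than all others by a fixed margin, the power method converges exactly to this sample, on a time scale of $N/d$ iterations. Hence every sample can be recovered from copies with arbitrarily strong, fixed levels of noise or masking. For two-layer networks with smooth activation the results carry over to large finite width.
\end{abstract}

\section{Introduction}

Power methods are the basic tool for nonlinear eigenproblems $T(u)=\lambda u$. Their convergence theory relies either on an energy which decreases along the iteration \cite{HB,BHPG} or on an order which is preserved by $T$ \cite{GTH}. A trained neural network comes with neither. Following work on black-box denoisers \cite{HG}, Bungert, Hait-Fraenkel, Papadakis and Gilboa \cite{BHPG} applied the power method to such networks. They found eigenvectors of an MNIST autoencoder which look like digits and suggested overfitting as the reason. For deep denoisers they obtained eigenvalues very close to one after thousands of iterations. They proved subsequential convergence for proximal operators and left open under which conditions the method can be analyzed for networks.

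A closely related phenomenon was discovered by Radhakrishnan, Belkin and Uhler \cite{RBU}: overparameterized autoencoders store their training samples as attractors, although nothing in the loss asks for this. They proved it for one sample and proposed the neural tangent kernel regime \cite{JGH} as a possible route to several samples. In that regime, Jiang and Pehlevan \cite{JP} treated deep sigmoid networks with one sample, and two-layer sigmoid networks with several samples of large norm. They interpreted attractors as a failure to learn the identity. Iterated kernel interpolants have been analyzed as memories for specially designed kernels in \cite{IBG} and studied numerically in \cite{Tam}. Fixed points of untrained autoencoders are the subject of \cite{BSSSS}. Memories of polynomial or exponential capacity are known \cite{New,KH,DHLUV}, but they are built by writing the samples into an energy.

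The difficult case is $N\gg d$. Here the network does learn the identity, its Jacobian is close to the unit matrix, and stability is decided by a correction of size $d/N$. Kernel regression with polynomially many samples is well understood in mean square \cite{GMMM,LRZ}. We borrow from this theory the splitting of the kernel into low and high degrees, and the picture of an interpolant as a simple function plus spikes \cite{BMR}. However, mean square estimates do not see the neighborhoods of the samples, whose measure is exponentially small. What is needed is a \emph{uniform} estimate of accuracy $o(d/N)$. We obtain it by showing that the sensitivity of the trained network to its data is controlled by its own residual, and by closing this loop with the Maurey--Pisier inequality.

Our main contributions are:
\begin{enumerate}
\item We determine the trained network uniformly on the sphere, up to an error $o(d/N)$. It is the identity plus an explicit dense associative memory (Theorem~\ref{thm:structure}).
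\item We prove that the power method converges, and we identify its limit, its speed and large basins of attraction (Theorem~\ref{thm:main}). For random data in the kernel regime this answers the question of \cite{BHPG} and proves the attractor phenomenon of \cite{RBU}, at any depth and with $d^{\gamma}$ samples for arbitrarily large $\gamma$.
\item We show that exact recovery of all training samples coexists with vanishing worst-case test error (Corollary~\ref{cor:recovery}).
\item We transfer these results to two-layer networks of finite width (Proposition~\ref{prop:finite}).
\end{enumerate}

\section{Setting and Definitions}

Let $\Sph$ be the unit sphere of $\R^d$. The samples $x_1,\dots,x_N$ are independent and uniformly distributed on $\Sph$, and they form the rows of $X\in\R^{N\times d}$.

\paragraph{Trained network}
An autoencoder $f$ is trained by gradient flow on the loss $\frac12\sum_j\norm{f(x_j)-x_j}^2$, starting from zero output. In the infinite-width limit of \cite{JGH} the result is
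\begin{equation}\label{eq:T}
T(u)=\sum_{j=1}^N\kappa(\ip{u}{x_j})\,\Gamma_j,\qquad\text{with $\Gamma_j\in\R^d$ determined by } T(x_i)=x_i\text{ for all } i.
\end{equation}
Here $\kappa$ is the neural tangent kernel of the architecture. We take \eqref{eq:T} as the definition of $T$. The linear system for the $\Gamma_j$ will be shown to be invertible on the events we consider.

\begin{assumption}[Kernel]\label{ass:kernel}
It holds $\kappa(t)=\sum_{k\ge0}a_kt^k$ on $[-1,1]$, with summable coefficients $a_k\ge0$ that do not depend on $d$. Moreover, $a_1>0$, infinitely many $a_k$ are positive, and $\kappa(1)-\kappa(\cos\theta)\le C\theta$ for $\theta\in[0,\pi]$.
\end{assumption}

\begin{example}[Deep ReLU networks]
Put $k_0(t)=\frac12+\frac1\pi\arcsin t$ and $k_1(t)=\frac1\pi+\int_0^tk_0$. A bias-free ReLU network with $L\ge1$ hidden layers has the kernel $\kappa=\Theta_L$, where \cite{JGH,BM}
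\[
\Sigma_0(t)=\Theta_0(t)=t,\qquad \Sigma_n=k_1\circ\Sigma_{n-1},\qquad \Theta_n=\Sigma_n+\Theta_{n-1}\cdot(k_0\circ\Sigma_{n-1}).
\]
All Taylor coefficients are non-negative, and those of $\Theta_L$ dominate those of $2^{1-L}k_1$. Since $t\le\Sigma_n(t)\le1$, we have $0\le1-k_0(\Sigma_n(\cos\theta))\le\theta/\pi$. By induction, Assumption~\ref{ass:kernel} holds for every $L$.
\end{example}

\begin{assumption}[Sample size]\label{ass:N}
For a fixed integer $\ell\ge1$ it holds
\[
\omega:=\max\Big\{\frac{d^\ell}{N},\frac{N}{d^{\ell+1}}\Big\}\le(\log d)^{-p},
\]
where $p$ is a sufficiently large constant depending only on $\kappa$ and $\ell$.
\end{assumption}

This covers $N=\lfloor d^\gamma\rfloor$ for every non-integer $\gamma>1$. The memory of the network will be described by
\begin{equation}
\zeta:=\sum_{k>\ell}a_k,\qquad \Psi(t):=\frac1\zeta\sum_{k>\ell}a_kt^k,\qquad \eps:=\frac{\zeta}{a_1}\,\frac dN .
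\end{equation}
Note that $\Psi(1)=1$ and $|\Psi(t)|\le\Psi(|t|)\le t^2$, and that $1-\Psi(\cos\theta)=O(\theta)$.

\paragraph{Power method}
Given $u^0\in\Sph$, we study the simple power method of \cite{HG,BHPG},
\begin{equation}\label{eq:power}
u^{k+1}=\frac{T(u^k)}{\norm{T(u^k)}}.
\end{equation}
Every sample is an eigenvector with eigenvalue one. The question is whether it attracts the iteration, and from where. For $\delta>0$ we say that $x_i$ \emph{dominates} on the set
\[
\mathcal D_i(\delta):=\Big\{u\in\Sph:\ \ip{u}{x_i}\ge\delta+\max_{j\ne i}|\ip{u}{x_j}|\Big\}.
\]

\paragraph{Notation}
Throughout, Assumptions~\ref{ass:kernel} and~\ref{ass:N} hold and $d$ is large. For matrices, $\norm{\cdot}$ is the operator norm, and $X_S$ consists of the rows with index in $S$. Gradients are tangential to $\Sph$. We write $a\lesssim b$ or $a=O(b)$ if $\norm a\le Cb$, and $a\prec b$ if $\norm a\le C(\log d)^qb$, where $C$ and $q$ depend only on $\kappa$ and $\ell$. We set
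\[
\nu:=\omega^{1/4},\qquad \eta:=\omega^{1/8}.
\]
Then $\omega\ge d^{-1/2}$ and $d^{-\ell}\lesssim\eps\lesssim\omega$. The constant $p$ is chosen so that $\eta^{1/4}$ absorbs the finitely many logarithmic factors which occur. For instance, $a\prec\nu$ implies $|a|\le\eta$. For $u\in\Sph$ we abbreviate
\[
t_j:=\ip{u}{x_j},\qquad I(u):=\{j:|t_j|>\nu\},\qquad t_{ij}:=\ip{x_i}{x_j}.
\]

\section{Trained Networks as Nonlinear Operators -- Identity plus Memory}

In this section we derive a uniform expansion of $T$. We first replace interpolation by a ridge regression with a polynomial kernel. Then we remove the spikes at the samples and show that the remaining residual concentrates around its mean, which is a multiple of the identity by symmetry.

\subsection{Splitting the kernel}

Let $m:=6\ell+8$. Write $\kappa=\kappa_m+\kappa_>$, where $\kappa_m(t)=\sum_{k\le m}a_kt^k$, and put $\xi:=\kappa_>(1)>0$.

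We use the following standard facts for degrees at most $m$ (see \cite{DX,GMMM}). The space $V_k$ of spherical harmonics of degree $k$ has dimension $B_k\asymp d^k$. Its reproducing kernel in $L^2$ of the uniform probability measure is $B_kQ_k(\ip xy)$, where $Q_k$ is the Gegenbauer polynomial with $Q_k(1)=1$. It holds
\begin{equation}\label{eq:gegen}
Q_k(t)=\sum_{r\le k/2}q_{k,r}t^{k-2r},\qquad t^k=\sum_{r\le k/2}p_{k,r}Q_{k-2r}(t),
\end{equation}
where $q_{k,0}$ and $p_{k,0}$ are $1+O(1/d)$, $q_{k,r}=O(d^{-r})$, and $0<p_{k,r}\asymp d^{-r}$. For $f\in V_k$ one has $\norm{\nabla f}_{L^2}^2=k(k+d-2)\norm f_{L^2}^2$. Bernstein's inequality on great circles gives
\begin{equation}\label{eq:bernstein}
\sup_\Sph\norm{\nabla f}\le m\sup_\Sph|f|\qquad\text{for polynomials $f$ of degree at most $m$.}
\end{equation}

By \eqref{eq:gegen} we can write $\kappa_m=\sum_{k\le m}\lambda_kB_kQ_k$ with $\lambda_kB_k=a_k+O(1/d)$. Each $\lambda_k$ is either zero or of exact order $d^{-n}$ for an integer $n\ge k$, and $n=k$ if $a_k>0$. We call $k$ \emph{low} if $\lambda_k\ne0$ and $n\le\ell$, and \emph{high} otherwise. In particular, $k=1$ is low, and $\lambda_k\lesssim\min\{d^{-k},d^{-\ell-1}\}$ for high $k$.

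Let $\phi(x)\in\R^B$ list an orthonormal basis of the low spaces $V_k$, so that $\norm{\phi(x)}^2=B\lesssim d^\ell$. Let $\Lambda$ be the diagonal matrix of the corresponding $\lambda_k$. Then
\[
\kappa_m(\ip xy)=\phi(x)^T\Lambda\phi(y)+h(\ip xy),\qquad h:=\sum_{k\text{ high}}\lambda_kB_kQ_k,
\]
and \eqref{eq:gegen} gives, uniformly on $[-1,1]$,
\begin{equation}\label{eq:h}
h(t)\lesssim(|t|+d^{-1/2})^{\ell+1},\qquad h'(t)\lesssim(|t|+d^{-1/2})^{\ell},\qquad h+\kappa_>=\zeta\Psi+O(1/d).
\end{equation}
Let $\Phi$ be the matrix with rows $\phi(x_j)$. Let $H:=(h(t_{ij}))_{i,j}$, which is positive semidefinite, and let $H^\circ$ be its off-diagonal part.

\subsection{Geometry of the training set}

We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tro} in the following form. Let $Z_1,\dots,Z_n$ be i.i.d.\ positive semidefinite $s\times s$ matrices with $\norm{Z_j}\le L$. For every $D$, with probability at least $1-d^{-D}$,
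\[
\Big\lVert\sum_jZ_j\Big\rVert\le C_D\big(n\norm{\E Z_1}+L\log(sd)\big).
\]
If $\E Z_1=\mathrm{Id}$, all eigenvalues of $\sum_jZ_j$ lie in $[n/2,2n]$ with probability at least $1-2se^{-n/(8L)}$.

In the next lemma $D$ is an arbitrary constant. It affects only multiplicative constants, and it will be fixed in terms of $\ell$ in Proposition~\ref{prop:z}.

\begin{lemma}[Typical training sets]\label{lem:good}
There is an event $\Omega$ of probability at least $1-d^{-D}$ on which:
\begin{enumerate}
\item[(a)] $t_{ij}\prec d^{-1/2}$ for all $i\ne j$, and $\norm{X_S}\prec1$ for all $S$ with $|S|\le d$.
\item[(b)] The eigenvalues of $\Phi^T\Phi$ lie in $[N/2,2N]$. For all $k\le m$ and $f\in V_k$ it holds $\sum_j\norm{\nabla f(x_j)}^2\prec(Nd+d^k)\norm f_{L^2}^2$.
\item[(c)] $\norm{H^\circ}\prec\sqrt\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (a) is concentration on the sphere. For the second, write $x_j=\gamma_j/\norm{\gamma_j}$ with standard Gaussian vectors $\gamma_j$. A $d\times d$ Gaussian matrix has norm larger than $2\sqrt d+r$ with probability at most $e^{-r^2/2}$. Take $r^2=4d\log N$ and a union bound over at most $N^d$ sets.

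Part (b) follows from the Chernoff inequality. For the first claim we use $N/B\gtrsim(\log d)^p$. For the second we use $\norm{\nabla f(x)}^2\lesssim d^k\norm f_{L^2}^2$, which follows from \eqref{eq:bernstein}. In the same way, $\sum_jf(x_j)^2\prec(N+d^k)\norm f^2_{L^2}$ on $V_k$. Hence $\norm H\prec\sum_{k\text{ high}}\lambda_k(N+d^k)\lesssim1$.

For (c), fix disjoint index sets $J,J'$ and condition on $(x_j)_{j\in J'}$. The rows of the block $H_{JJ'}$ are then i.i.d. Their second moment matrix is
\[
\Big(\sum_{k\text{ high}}\lambda_k^2B_kQ_k(t_{jj'})\Big)_{j,j'\in J'},
\]
whose norm is $O(d^{-\ell-1}\norm{H_{J'J'}})$. By (a) and \eqref{eq:h}, the squared norms of the rows are $\prec Nd^{-\ell-1}\le\omega$. We apply the Chernoff inequality to the rows truncated at this level and obtain $\norm{H_{JJ'}}^2\prec\omega$.

Now sort the pairs $i\ne j$ by the first binary digit in which $i$ and $j$ differ. This writes $H^\circ$ as a sum of $O(\log N)$ block diagonal matrices. Each diagonal block consists of one $H_{JJ'}$ and its transpose. A union bound over these $O(N)$ blocks proves (c).
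\end{proof}

\begin{lemma}[Overlaps]\label{lem:overlaps}
On $\Omega$ the following holds for every $u\in\Sph$, with $I=I(u)$:
\begin{enumerate}
\item[(a)] $|I|\le2\nu^{-2}$, $\ |I|\max_{i\ne j}|t_{ij}|\le\nu$, and $\norm{X_I}^2\le1+\nu$. In particular, $\sum_{j\in I}t_j^2\le1+\nu$.
\item[(b)] $\sum_j\big(\min\{|t_j|,2\nu\}+d^{-1/2}\big)^n\prec\nu^{n-2}+Nd^{-n/2}$ for $2\le n\le m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset I$ with $|S|\le2\nu^{-2}+1$. Since $d^{-1/2}\le\nu^4$, we have $|S|\max_{i\neq j}|t_{ij}|\prec\nu^2$, so this quantity is at most $\nu$. Gershgorin's theorem gives $\norm{X_S}^2\le1+\nu$. Hence $|S|\nu^2\le1+\nu<2$, which proves (a).

By Lemma~\ref{lem:good}(a), the $d$ largest of the $t_j^2$ have a sum $\prec1$. Therefore all other $t_j$ are $\prec d^{-1/2}$. This gives (b).
\end{proof}

\subsection{A ridge regression and its sensitivity}

We define
\[
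K:=(\kappa_m(t_{ij}))_{i,j}+\xi\,\mathrm{Id}=\Phi\Lambda\Phi^T+H^\circ+\hat\zeta\,\mathrm{Id},\qquad \hat\zeta:=h(1)+\xi=\zeta+O(1/d).
\]
For every training set it holds $\norm{K^{-1}}\le1/\xi$. For $g\in\R^N$ and $f\in C^1(\Sph)$ we put
\[
f_g:=\sum_jg_j\kappa_m(\ip{\cdot}{x_j}),\qquad h_g:=\sum_jg_jh(\ip{\cdot}{x_j}),\qquad
[f]^2:=\max_j\norm{\nabla f(x_j)}^2+\frac1d\sum_j\norm{\nabla f(x_j)}^2 .
\]

\begin{lemma}[Small data give flat fits]\label{lem:solve}
On $\Omega$ the following holds.
\begin{enumerate}
\item[(a)] For all $g\in\R^N$ we have $\sum_j\norm{\nabla h_g(x_j)}^2\prec d\omega\norm g^2$ and $[h_g]\prec\norm g$.
\item[(b)] Let $\alpha\in\R^B$, $b\in\R^N$ and $s:=\norm\alpha/\sqrt N+\norm b$. Put $g:=K^{-1}(\Phi\Lambda\alpha+b)$ and $w:=\Lambda(\alpha-\Phi^Tg)$. Then
\[
\norm w\lesssim s/\sqrt N,\qquad\norm g\lesssim s,\qquad[\phi^T\Lambda\alpha-f_g]\prec s .
\]
\end{enumerate}
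\end{lemma}

\begin{proof}
(a) The component of $h_g$ in $V_k$ has squared $L^2$ norm at most $\lambda_k\,g^THg\lesssim\lambda_k\norm g^2$. The first claim follows from Lemma~\ref{lem:good}(b), because $\lambda_k(Nd+d^k)\lesssim d\omega$ for high $k$. By the Cauchy--Schwarz inequality, $\sup|h_g|^2\le h(1)\,g^THg$. Together with \eqref{eq:bernstein} this gives the second claim.

(b) The eigenvalues of $R:=H^\circ+\hat\zeta\,\mathrm{Id}$ are of order one. By definition $Rg=\Phi w+b$, and hence
\[
(\Lambda^{-1}+\Phi^TR^{-1}\Phi)\,w=\alpha-\Phi^TR^{-1}b .
\]
The smallest eigenvalue of the matrix on the left is $\gtrsim N$, and the right-hand side is $O(\sqrt Ns)$. This bounds $w$, and then $g$. Finally, $\phi^T\Lambda\alpha-f_g=\phi^Tw-h_g$. From \eqref{eq:bernstein} and Lemma~\ref{lem:good}(b) we get $[\phi^Tw]^2\prec(B+N)\norm w^2\lesssim s^2$, and (a) bounds $[h_g]$.
\end{proof}

Next we cut off the spikes. Fix a smooth $\chi:\R\to[0,1]$ which equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put
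\[
\tilde h(t):=h(t)\chi(t/\nu),\qquad\tilde\kappa_u(x):=\phi(u)^T\Lambda\phi(x)+\tilde h(\ip ux).
\]
The first two bounds in \eqref{eq:h} hold for $\tilde h$ with $\min\{|t|,2\nu\}$ in place of $|t|$. Lemma~\ref{lem:overlaps}(b) with $n=2\ell+2$ and $n=2\ell$ therefore shows that, on $\Omega$ and for all $u$,
\begin{equation}\label{eq:htilde}
\sum_j\tilde h(t_j)^2\prec\nu^2,\qquad[\tilde h(\ip u\cdot)]\prec\nu .
\end{equation}
Let $\hG:=K^{-1}X$, with rows $\hG_j$. The central object is the \emph{residual without spikes},
\[
z(u):=u-\sum_j\tilde\kappa_u(x_j)\,\hG_j .
\]
On $\Omega$ we have $\tilde\kappa_{x_i}(x_j)=K_{ij}$ for $j\ne i$, and $\tilde\kappa_{x_i}(x_i)=K_{ii}-\hat\zeta$. Thus
\begin{equation}\label{eq:zx}
z(x_i)=\hat\zeta\,\hG_i .
\end{equation}
We measure the size of the fit by the two random variables
\[
M:=\sup_{u\in\Sph}\norm{z(u)},\qquad A:=\max_{|S|\le d}\norm{\hG_S}.
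\]
Below, $\nabla_X$ denotes the gradient with respect to $(x_1,\dots,x_N)\in\Sph^N$, and $\nabla_j$ its $j$-th block.

\begin{lemma}[Sensitivity to the data]\label{lem:grad}
Let $u,\tau\in\Sph$, and let $v\in\R^N$ be a unit vector with at most $d$ nonzero entries. On $\Omega$ it holds, uniformly in $u,\tau,v$,
\[
\norm{\nabla_X\ip{\tau}{z(u)}}\prec\nu(M+A),\qquad\norm{\nabla_X(v^T\hG\tau)}\prec M+\nu A .
\]
\end{lemma}

\begin{proof}
Let $c:=\hG\tau$ and let $e:=\ip\tau\cdot-f_c$, a polynomial of degree at most $m$. For every $u$,
\[
e(u)=\ip\tau{z(u)}-\sum_{j\in I(u)}(h-\tilde h)(t_j)\,c_j .
\]
Here $c_j=O(M)$ by \eqref{eq:zx}, and $(h-\tilde h)(t_j)=O(t_j^2)$. Lemma~\ref{lem:overlaps}(a) and \eqref{eq:bernstein} give $\sup\norm{\nabla e}\lesssim M$.

The $d$ largest of the $c_j^2$ have sum at most $A^2$, so all others are at most $A^2/d$. Hence
\begin{equation}\label{eq:weights}
\sum_jc_j^2\norm{\nabla f(x_j)}^2\le A^2[f]^2\qquad\text{for all }f\in C^1(\Sph).
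\end{equation}
Differentiating $Kc=X\tau$, we find for any fixed $y\in\R^N$ and $g:=K^{-1}y$ that
\begin{equation}\label{eq:diff}
\nabla_j(y^Tc)=g_j\nabla e(x_j)-c_j\nabla f_g(x_j).
\end{equation}
The diagonal of $K$ is constant. This is consistent with \eqref{eq:diff}, since the tangential gradient of $\kappa_m(\ip\cdot{x_j})$ vanishes at $x_j$.

For the first estimate take $y_j=\tilde\kappa_u(x_j)$. Adding the derivative of $y$ itself, we obtain
\[
\nabla_j\ip\tau{z(u)}=-g_j\nabla e(x_j)-c_j\nabla(\tilde\kappa_u-f_g)(x_j).
\]
We apply Lemma~\ref{lem:solve}(b) with $\alpha=\phi(u)$ and $b_j=\tilde h(t_j)$. By \eqref{eq:htilde} we have $s\prec\nu$, and therefore $\norm g\prec\nu$ and $[\tilde\kappa_u-f_g]\prec\nu$. Now \eqref{eq:weights} gives the first estimate.

For the second estimate take $y=v$. Since $\norm g\le1/\xi$, it suffices to prove $[f_g]\prec\nu$. Let $S$ be the support of $v$, and put $\alpha:=\Phi^Tv$ and $b:=H^\circ v$. Then $\norm b\prec\sqrt\omega$ and
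\[
\norm\alpha^2=\sum_{k\text{ low}}B_k\sum_{i,j\in S}v_iv_jQ_k(t_{ij}).
\]
By Schur's product inequality, each entrywise power of $X_SX_S^T$ with exponent at least one has norm at most $\norm{X_S}^2\prec1$. The zeroth power has norm at most $d$. It occurs in $Q_k$ only for even $k$, with a coefficient $O(d^{-k/2})$. Thus an odd $k$ contributes $\prec d^k$, and an even $k$ contributes $\prec d^k+d^{1+k/2}$. Since $k\le\ell$, we get $\norm\alpha^2\prec d^\ell$.

Lemma~\ref{lem:solve}(b) therefore applies to $g':=K^{-1}(\Phi\Lambda\alpha+b)$ with $s\prec\sqrt\omega$. From $Kv=\Phi\Lambda\alpha+b+\hat\zeta v$ we get $\hat\zeta g=v-g'$, so that
\[
\hat\zeta f_g=(\phi^T\Lambda\alpha-f_{g'})+h_v .
\]
It remains to bound $[h_v]$. The averaged part is controlled by Lemma~\ref{lem:solve}(a). For the maximum we use
\[
\norm{\nabla h_v(x_j)}\le\Big\lVert\sum_{i\in S\setminus\{j\}}v_ih'(t_{ij})x_i\Big\rVert\le\norm{X_S}\max_{i\ne j}|h'(t_{ij})|\prec d^{-1/2}.
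\]
Hence $[f_g]\prec\sqrt\omega\le\nu$.
\end{proof}

\subsection{Concentration of the residual}

The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states the following. If $F$ is a $C^1$ map from $\R^n$ into a finite-dimensional normed space, and $\gamma,\gamma'$ are independent standard Gaussian vectors, then
\[
\E\norm{F(\gamma)-\E F(\gamma)}\le\frac\pi2\,\E\norm{DF(\gamma)\gamma'} .
\]
Its advantage here is that the gradient has to be small only on average, and not for every training set.

\begin{lemma}\label{lem:pisier}
Let $\mathcal F\subset C^1(\Sph^N)$ be a finite family with $\log|\mathcal F|\prec d$. Then
\[
\E\max_{F\in\mathcal F}|F(X)-\E F(X)|\prec\E\max_{F\in\mathcal F}\norm{\nabla_XF(X)} .
\]
\end{lemma}

\begin{proof}
Write $x_j=\gamma_j/\norm{\gamma_j}$ and apply the inequality with the maximum norm on $\R^{\mathcal F}$. Its proof integrates along $\gamma\sin\theta+\gamma'\cos\theta$, and this path almost surely avoids the singular set where some $\gamma_j$ vanishes. Given $\gamma$, the derivative $\sum_j\ip{\nabla_jF}{\gamma_j'}/\norm{\gamma_j}$ is a centered Gaussian variable with standard deviation at most $\norm{\nabla_XF}/\min_j\norm{\gamma_j}$. Taking the maximum over $\mathcal F$ costs a factor $O(\sqrt{\log(2|\mathcal F|)})\prec\sqrt d$. The norms $\norm{\gamma_j}$ are independent of $X$, and
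\[
\E\max_j\norm{\gamma_j}^{-1}\le\big(N\,\E\norm{\gamma_1}^{-d/2}\big)^{2/d}\lesssim d^{-1/2}.\qedhere
\]
\end{proof}

\begin{prop}[The residual is radial]\label{prop:z}
There is an event $\Omega'\subset\Omega$ of probability at least $1-\omega^{1/16}$ on which
\[
\sup_{u\in\Sph}\norm{z(u)-\eps u}\le\eta\,\eps .
\]
\end{prop}

\begin{proof}
The law of $X$ is invariant under the orthogonal group, and $z$ is equivariant. Hence $\E z(u)=\beta u$ for a number $\beta$ which does not depend on $u$. The symmetry $X\mapsto-X$ leaves $K$ unchanged, so $\E\hG=0$. Put $W:=\sup_u\norm{z(u)-\beta u}$.

Since $\norm{K^{-1}}\le1/\xi$, the quantities $z$, $\hG$ and their first derivatives in $u$ and $X$ are bounded by $d^{D_0}$ for \emph{all} training sets, where $D_0$ depends only on $\ell$. We fix $D:=D_0+\ell+3$. Then the complement of $\Omega$ contributes $O(d^{-\ell-2})$ to the expectations below. Restricting $u$, $\tau$ and the sparse unit vectors $v$ to $d^{-D}$-nets causes an error of the same order. These nets have logarithmic cardinality $O(d\log d)$.

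We apply Lemmas~\ref{lem:pisier} and~\ref{lem:grad} to the families $v^T\hG\tau$ and $\ip\tau{z(u)}$ and obtain
\[
\E A\prec\E M+\nu\,\E A+d^{-\ell-2},\qquad\E W\prec\nu(\E M+\E A)+d^{-\ell-2}.
\]
In the first inequality the term $\nu\,\E A$ can be absorbed. Inserting the result and $M\le|\beta|+W$ into the second, and absorbing again, we arrive at
\begin{equation}\label{eq:EW}
\E W\prec\nu|\beta|+d^{-\ell-2}.
\end{equation}

It remains to identify $\beta$. Let $\tau\in\Sph$. The function $\ip\tau\cdot\in V_1$ has squared $L^2$ norm $1/d$. Hence $X\tau=\Phi\Lambda\alpha$ for a vector $\alpha$ with $\norm\alpha^2=1/(d\lambda_1^2)\lesssim d$ and $\alpha^T\Lambda\alpha=1/(d\lambda_1)$. Lemma~\ref{lem:solve}(b) with $b=0$ has $g=\hG\tau$, and it gives on $\Omega$
\[
\tau^TX^T\hG\tau=\alpha^T\Lambda\Phi^Tg=\alpha^T\Lambda\alpha-\alpha^Tw=\frac1{d\lambda_1}+O\Big(\frac dN\Big)=\frac1{a_1}+O(\omega).
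\]
We sum over an orthonormal basis and use \eqref{eq:zx}:
\[
\beta+O(W)=\frac1N\sum_j\ip{x_j}{z(x_j)}=\frac{\hat\zeta}N\operatorname{tr}(X^T\hG)=\eps\,(1+O(\omega)).
\]
Integrating over $\Omega$ shows $|\beta-\eps|\lesssim\E W+\omega\eps$. Together with \eqref{eq:EW} and $\eps\gtrsim d^{-\ell}$, this yields $\E\sup_u\norm{z(u)-\eps u}\prec\nu\eps$. By Markov's inequality the asserted bound fails with probability $\prec\nu/\eta=\eta$.
\end{proof}

\subsection{Structure of the trained network}

\begin{thm}[Identity plus memory]\label{thm:structure}
On $\Omega'$ the network \eqref{eq:T} is well defined. Uniformly in $u\in\Sph$ it holds
\begin{equation}\label{eq:structure}
T(u)=(1-\eps)\,u+\eps\sum_{j\in I(u)}\Psi(\ip u{x_j})\,x_j+O(\eps\eta).
\end{equation}
Moreover, if the angle $\theta$ between $u$ and a sample $x_i$ is at most $1/2$, then
\begin{equation}\label{eq:local}
T(u)=(1-\eps)\,u+\eps\,\Psi(\cos\theta)\,x_i+O\big(\eps\theta(\theta+\sqrt\eta)\big).
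\end{equation}
\end{thm}

\begin{proof}
The matrix $(\kappa(t_{ij}))$ equals $K+E$, where $E$ has zero diagonal and off-diagonal entries $\kappa_>(t_{ij})\prec d^{-(m+1)/2}$. By the choice of $m$ we have $\norm E\le d^{-2\ell-3}$. Thus $K+E$ is invertible, and the matrix $\Gamma$ with rows $\Gamma_j$ satisfies $\norm{\Gamma-\hG}\lesssim\sqrt N\norm E$. Replacing $\Gamma$ by $\hG$ in \eqref{eq:T} therefore causes an error $O(N\norm E)=O(d^{-\ell-2})$. By \eqref{eq:zx} and Proposition~\ref{prop:z},
\begin{equation}\label{eq:coeff}
\Gamma_j=\frac\eps\zeta\,x_j+O(\eps\eta),\qquad\hG_j=\frac\eps\zeta\,x_j+O(\eps\eta).
\end{equation}
The definition of $z$ gives
\[
T(u)=u-z(u)+\sum_j(h-\tilde h+\kappa_>)(t_j)\,\hG_j+O(d^{-\ell-2}).
\]
For $j\notin I(u)$ the weight in this sum is $\kappa_>(t_j)=O(|t_j|^m)$, and Lemma~\ref{lem:overlaps}(b) shows
\begin{equation}\label{eq:tail}
\sum_{j\notin I(u)}|t_j|^m\le\eta .
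\end{equation}
For $j\in I(u)$ the weight is $O(t_j^2)$. So by Lemma~\ref{lem:overlaps}(a) we may replace $\hG_j$ by $\eps x_j/\zeta$ at a total cost of $O(\eps\eta)$. By \eqref{eq:h} the weight equals $\zeta\Psi(t_j)-\tilde h(t_j)+O(1/d)$. Lemma~\ref{lem:overlaps}(a) and \eqref{eq:htilde} give $|I(u)|/d\le\eta$ and $\sum_{j\in I(u)}\tilde h(t_j)x_j\prec\nu$. This proves \eqref{eq:structure}.

For \eqref{eq:local} we consider
\[
r(u):=T(u)-(1-\eps)u-\eps\Psi(t_i)x_i,\qquad\text{which satisfies }r(x_i)=0 .
\]
Writing $t_j=\ip{u-x_i}{x_j}+t_{ij}$ and using Lemma~\ref{lem:overlaps}(a), we get
\begin{equation}\label{eq:others}
\sum_{j\in I(u)\setminus\{i\}}t_j^2\lesssim\theta^2+\eta .
\end{equation}
Hence \eqref{eq:structure} yields $r(u)=O(\eps(\theta^2+\eta))$. This is \eqref{eq:local} for $\theta\ge\sqrt\eta$.

On the cap $\theta\le\sqrt\eta$ we have $r=O(\eps\eta)$, and we decompose
\[
r(u)=P(u)+\kappa_>(t_i)\Big(\Gamma_i-\frac\eps\zeta x_i\Big)+\sum_{j\ne i}\kappa_>(t_j)\Gamma_j ,
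\]
where $P$ is a vector-valued polynomial of degree at most $m$. We bound the variation of each term along the great circle from $x_i$ to $u$.

By \eqref{eq:coeff}, the second term is $O(\eps\eta)$. It varies by $O(\eps\eta\theta)$, because $0\le\kappa_>(1)-\kappa_>(\cos\theta)\le\kappa(1)-\kappa(\cos\theta)\lesssim\theta$.

In the third term all $|t_j|$ are at most $1/2$. So this term and its derivative are $O(\eps\sum_{j\ne i}|t_j|^m)$, which is $O(\eps\eta)$ by \eqref{eq:tail} and \eqref{eq:others}.

Consequently, $P=O(\eps\eta)$ on the cap. With $s=\tan(\theta/2)$, the restriction of $(1+s^2)^mP$ to the great circle is a polynomial in $s$ of degree at most $2m$. Markov's inequality for polynomials, on an interval of length comparable to $\sqrt\eta$, bounds its derivative by $O(\eps\sqrt\eta)$. Thus $P$ varies by $O(\eps\sqrt\eta\,\theta)$. Since $r(x_i)=0$, this proves \eqref{eq:local}.
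\end{proof}

\begin{rem}[The memory selected by training]
The sum in \eqref{eq:structure} is the retrieval map of a dense associative memory \cite{New,KH}, restricted to the samples with large overlap. If $a_{\ell+1}>0$, its interaction $\Psi$ vanishes to order $\ell+1$ at zero. This is the lowest order whose classical capacity, about $d^{\ell+1}$, exceeds $N$. As the training set grows, the network moves to higher orders by itself.
\end{rem}

\section{Analysis of the Nonlinear Power Method}

We work on $\Omega'$. The only properties of $T$ which we use are \eqref{eq:structure} and \eqref{eq:local}. By \eqref{eq:structure} and Lemma~\ref{lem:overlaps}(a) we have $T(u)=u+O(\eps)$, so the iteration \eqref{eq:power} is well defined. We mark quantities after one step by a superscript $+$.

\begin{prop}[Local contraction]\label{prop:local}
If the angle $\theta$ between $u$ and $x_i$ is at most $1/2$, then
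\[
\tan\theta^+=\big(1-\eps+O(\eps(\theta+\sqrt\eta))\big)\tan\theta .
\]
In particular, there is a constant $\theta_1>0$ such that $\tan\theta^+\le(1-\eps/2)\tan\theta$ for $\theta\le\theta_1$.
\end{prop}

\begin{proof}
By \eqref{eq:local} and $\Psi(\cos\theta)=1-O(\theta)$, the component of $T(u)$ along $x_i$ equals $(1+O(\eps\theta))\cos\theta$. The orthogonal component has norm $(1-\eps+O(\eps(\theta+\sqrt\eta)))\sin\theta$.
\end{proof}

Away from the samples, the role of an energy is played by the gap
\[
\Delta_i(u):=t_i-\max_{j\ne i}|t_j| .
\]

\begin{prop}[Growth of the gap]\label{prop:gap}
Let $\delta\in(0,1)$ be fixed and $d$ large. If $\Delta_i(u)\ge\delta$, then
\[
\Delta_i(u^+)\ge\Delta_i(u)+\eps\big((1-t_i^2)\Psi(\delta)-C\eta\big).
\]
\end{prop}

\begin{proof}
Let $\mu:=\sum_{j\in I(u)}t_j\Psi(t_j)$, so that $|\mu|\le2$. From \eqref{eq:structure} and $\eps\lesssim\eta$ we get $\norm{T(u)}=1+\eps(\mu-1)+O(\eps\eta)$. For every $j$ it holds
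\[
\ip{T(u)}{x_j}=(1-\eps)t_j+\eps\Psi(t_j)+O(\eps\eta).
\]
Indeed, the cross terms are bounded by Lemma~\ref{lem:overlaps}(a), and $|\Psi(t_j)|\le\nu^2$ for $j\notin I(u)$. Dividing, we find
\[
t_j^+=(1-\eps\mu)\,t_j+\eps\Psi(t_j)+O(\eps\eta).
\]

The function $G(t):=\Psi(t)/t$ is increasing and convex on $[0,1]$, with $G(0)=0$ and $G(1)=1$. Put $t:=t_i$ and $s:=\max_{j\ne i}|t_j|$. Using $|\Psi(t_j)|\le\Psi(|t_j|)\le\Psi(s)$ for $j\ne i$, we obtain
\begin{align*}
\Delta_i(u^+)-\Delta_i(u)&\ge\eps\big(t(G(t)-\mu)-s(G(s)-\mu)-C\eta\big)\\
&=\eps\big((t-s)(G(t)-\mu)+s(G(t)-G(s))-C\eta\big).
\end{align*}
Since $i\in I(u)$, Lemma~\ref{lem:overlaps}(a) gives $\mu\le t^2G(t)+(1+\nu-t^2)G(s)$. Hence
\[
G(t)-\mu\ge(1-t^2)(G(t)-G(s))-\nu .
\]
By convexity, $G(t)-G(s)\ge G(t-s)\ge G(\delta)$. The claim follows from $t-s\ge\delta$ and $\delta G(\delta)=\Psi(\delta)$.
\end{proof}

We can now prove the main result.

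\begin{thm}[Convergence to the nearest training sample]\label{thm:main}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:N} hold and let $\delta\in(0,1)$. There are constants $C$ and $C_\delta$ such that, for all sufficiently large $d$, the following holds with probability at least $1-\omega^{1/16}$, where $\eps=\zeta d/(a_1N)$.
\begin{enumerate}
\item[(a)] The network generalizes uniformly: $\sup_{u\in\Sph}\norm{T(u)-u}\le Cd/N$.
\item[(b)] Every sample $x_i$ is an attracting eigenvector. For every $i$ and every $u^0\in\mathcal D_i(\delta)$, the power method \eqref{eq:power} satisfies
\[
\norm{u^k-x_i}\le C_\delta\,e^{-\eps k/2}\qquad\text{for all }k\ge0 .
\]
\item[(c)] The time scale $N/d$ is sharp: $\norm{u^k-u^0}\le Ckd/N$ for every $u^0\in\Sph$ and all $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) was noted at the beginning of this section, and it implies (c). For (b), let $d$ be so large that the term $C\eta$ in Proposition~\ref{prop:gap} is at most $c_\delta:=\frac12\Psi(\delta)\sin^2\theta_1$. As long as the angle between $u^k$ and $x_i$ exceeds $\theta_1$, the gap stays above $\delta$ and grows by at least $c_\delta\eps$ in each step. The gap never exceeds one. So the angle is at most $\theta_1$ after at most $1/(c_\delta\eps)$ steps. From then on Proposition~\ref{prop:local} applies in every step.
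\end{proof}

\begin{cor}[Exact recovery from degraded samples]\label{cor:recovery}
Fix $\delta\in(0,\pi/4)$, $\sigma>0$ and $\rho\in(0,1]$. With probability tending to one, simultaneously for all $i$, the power method converges to $x_i$ from the normalization of each of the following vectors:
\begin{enumerate}
\item[(a)] any vector whose angle with $x_i$ is at most $\pi/4-\delta$;
\item[(b)] $x_i+\sigma y$, where $y$ is uniform on $\Sph$ and independent of the data;
\item[(c)] $x_i$ with all coordinates outside a prescribed set of at least $\rho d$ indices set to zero.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), with angle $\theta$, we have $|t_j|\le\sin\theta+o(1)$ for $j\ne i$, and $\cos\theta-\sin\theta\ge\sqrt2\sin\delta$. In cases (b) and (c), concentration on the sphere and a union bound give $\max_{j\ne i}|t_j|=o(1)$. They also give $t_i\ge(1+\sigma^2)^{-1/2}-o(1)$ and $t_i\ge\sqrt\rho-o(1)$, respectively. In all cases Theorem~\ref{thm:main}(b) applies.
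\end{proof}

The radius $\pi/4$ cannot be improved. The samples are almost orthogonal, so caps of any larger fixed radius overlap.

\begin{rem}[Iteration without normalization]
A bias-free ReLU network is positively homogeneous. Its plain iterates $T^k(u^0)$, which are the object of \cite{RBU}, are therefore positive multiples of $u^k$. By \eqref{eq:local} and Theorem~\ref{thm:main}(b), the numbers $\norm{T(u^k)}-1$ are summable. Hence $T^k(u^0)$ converges to a positive multiple of $x_i$ for all $u^0\in\mathcal D_i(\delta)$.
\end{rem}

\begin{rem}[Interpretation of computed eigenvectors]
In our setting, eigenvectors which look like training data do not indicate a large test error. Eigenvalues near one and slow convergence are consequences of good generalization. Moreover, by Theorem~\ref{thm:main}(a), \emph{every} input forms an angle $O(d/N)$ with its image. A fixed angle threshold, such as the half degree used in \cite{BHPG}, is thus eventually met everywhere. The informative quantity is the angle divided by $\eps$.
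\end{rem}

\section{Networks of Finite Width}

The estimates \eqref{eq:structure} and \eqref{eq:local} are stable under perturbation. They hold as well for any map $\widehat T:\Sph\to\R^d$ such that $\widehat T(x_j)=x_j$ for all $j$ and $\widehat T-T$ has Lipschitz constant at most $\eps\eta$. We use this for the two-layer network
\[
f(u)=\frac1{\sqrt n}\sum_{r=1}^nb_r\,\sigma(\ip{w_r}u),\qquad w_r,b_r\in\R^d,\quad n\text{ even}.
\]
Half of the neurons $(w_r,b_r)$ are initialized with independent standard Gaussian entries. The other half are copies with $b_r$ replaced by $-b_r$, so that $f=0$ initially. Both layers are trained by gradient flow.

We assume that $\sigma\in C^3(\R)$ is not a polynomial, that $\sigma',\sigma'',\sigma'''$ are bounded, and that $\E\sigma'(\gamma)\ne0$ for a standard Gaussian $\gamma$. This includes softplus, GELU, SiLU and $\tanh$. If $\sigma_k$ are the normalized Hermite coefficients of $\sigma$, the tangent kernel has $a_k=(1+k)\sigma_k^2$. Since $\sum_kka_k<\infty$, Assumption~\ref{ass:kernel} holds. The following proof is the standard lazy training argument (cf.~\cite{JGH,COB}), carried out in $C^1$.

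\begin{prop}\label{prop:finite}
Fix $d$, $N$ and a training set in $\Omega'$. With probability tending to one as $n\to\infty$, gradient flow converges to a network which satisfies \eqref{eq:structure} and \eqref{eq:local}, and hence statements (a)--(c) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
In this proof constants may depend on $d$ and $N$, and $t$ denotes training time. With the residuals $\rho_j:=x_j-f_t(x_j)$ we have $\partial_tf_t(u)=\sum_j\Theta_t(u,x_j)\rho_j$, where
\[
\Theta_t(u,x)=\frac1n\sum_r\Big(\sigma(\ip{w_r}u)\,\sigma(\ip{w_r}x)\,\mathrm{Id}+\ip ux\,\sigma'(\ip{w_r}u)\,\sigma'(\ip{w_r}x)\,b_rb_r^T\Big).
\]
By the law of large numbers in $C^1(\Sph)$, we have $\Theta_0(\cdot,x_j)\to\kappa(\ip\cdot{x_j})\,\mathrm{Id}$. Let $\lambda>0$ be the smallest eigenvalue of $(\kappa(t_{ij}))$.

As long as the smallest eigenvalue of the block matrix $(\Theta_t(x_i,x_j))$ is at least $\lambda/2$, it holds $\norm{\rho(t)}\le\sqrt Ne^{-\lambda t/2}$. Each neuron $p_r=(w_r,b_r)$ obeys $\norm{\dot p_r}\le Cn^{-1/2}(1+\norm{p_r})\norm{\rho(t)}$. By Gronwall's lemma,
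\[
\norm{p_r(t)-p_r(0)}\le Cn^{-1/2}(1+\norm{p_r(0)}).
\]
Each summand of $\Theta_t(\cdot,x_j)$ is a locally Lipschitz function of $p_r$ with values in $C^1(\Sph)$, and its Lipschitz constant grows polynomially. Hence $\norm{\Theta_t(\cdot,x_j)-\Theta_0(\cdot,x_j)}_{C^1}=O(n^{-1/2})$, uniformly in $t$ and with probability tending to one. By continuity, the eigenvalue bound persists for all times.

Thus the flow converges to an interpolating network $f_\infty$, and in $C^1(\Sph)$ it holds
\[
f_\infty=\sum_j\kappa(\ip\cdot{x_j})\int_0^\infty\rho_j\,dt+o(1).
\]
Evaluating at the samples gives $\int_0^\infty\rho_j\,dt=\Gamma_j+o(1)$. So $f_\infty\to T$ in $C^1(\Sph)$, and the observation at the beginning of this section applies.
\end{proof}

\section{Conclusion and Outlook}

We have shown that the power method on a trained autoencoder can be analyzed without an energy or an order structure. In the kernel regime, one application of the network is almost the identity, whereas $N/d$ applications perform a nearest neighbor search in the training set. All samples are stored, although their number may exceed any fixed power of the dimension.

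Several cases remain open. Our proof uses uniformly distributed data, and it excludes sample sizes within a polylogarithmic factor of an integer power of $d$. There the error term in \eqref{eq:structure} is no longer known to be smaller than the memory term. Initializations without a dominant sample, such as pure noise, are not covered, and we do not exclude further eigenvectors in that region. Proposition~\ref{prop:finite} gives no bound on the required width, and ReLU networks are treated only in the infinite-width limit. Finally, it would be interesting to find the analogue of \eqref{eq:structure} for networks which learn features, and for denoisers trained on pairs of noisy and clean images.

\end{document}
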